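# A short proof of Dede's central limit theorem in $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dede proved a central limit theorem for stationary ergodic sequences with values in $L^1(\mu)$ under a projective condition of Hannan's type. We give a short, self-contained proof. The hypothesis allows one to write the variable as a single absolutely convergent series, each term of which is a fixed vector times a shifted, bounded, real martingale difference. One then passes to the limit term by term. The proof uses no cotype theory, no tightness criterion in $L^1$, no martingale approximation theorem and no earlier central limit theorem.

## 1. The theorem

Let $\theta$ be an invertible, bimeasurable, measure-preserving transformation of a probability space $(\Omega,\mathcal A,\mathbb P)$. Let $\mathcal F_0\subseteq\theta^{-1}\mathcal F_0$ be a sub-$\sigma$-field. Put $\mathcal F_k=\theta^{-k}\mathcal F_0$, $\mathcal F_{-\infty}=\bigcap_k\mathcal F_k$, $\mathcal F_\infty=\bigvee_k\mathcal F_k$, and
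$$Uy=y\circ\theta,\qquad P_ky=\mathbb E(y\mid\mathcal F_k)-\mathbb E(y\mid\mathcal F_{k-1}).$$
We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$.

Let $\mu$ be a $\sigma$-finite measure on a space $T$, and let $B=L^1(T,\mu)$, with norm $|\cdot|_B$ and dual $L^\infty(\mu)$. As usual, a $B$-valued random variable is regarded as a jointly measurable function of $(\omega,t)$, and $U$ and $P_k$ act on the variable $\omega$. Given such a variable $X_0$, set $X_k=U^kX_0$ and $S_n=X_1+\dots+X_n$.

**Theorem** (Dede [5, Theorem 2.1]). *Suppose that $(X_k)$ is ergodic, that $\int_T\|X_0(t)\|_2\,\mu(dt)<\infty$, and that*
$$\mathbb E(X_0(t)\mid\mathcal F_{-\infty})=0,\qquad \mathbb E(X_0(t)\mid\mathcal F_\infty)=X_0(t)\qquad\text{for almost every }t,\tag{1}$$
$$\sum_{k\in\mathbb Z}\int_T\|P_0X_k(t)\|_2\,\mu(dt)<\infty.\tag{2}$$
*Then $S_n/\sqrt n$ converges in law in $B$ to a centered Gaussian variable $G$. With $D=\sum_{k\in\mathbb Z}P_0X_k$, we have, for every $f\in L^\infty(\mu)$,*
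$$\mathbb E[f(G)^2]=\mathbb E[f(D)^2]=\sum_{k\in\mathbb Z}\operatorname{Cov}\big(f(X_0),f(X_k)\big).\tag{3}$$

Sections 3 and 4 prove this when $\theta$ is ergodic. That is the usual meaning of the ergodicity hypothesis, and the proof in [5] uses it implicitly when it takes $(U^jD)$ to be ergodic. Section 5 covers the literal reading, in which only the sequence $(X_k)$ is assumed ergodic.

## 2. Earlier proofs, and what is new

The real-valued theorem goes back to Hannan [11]. For non-adapted sequences see Volný [16] and Dedecker, Merlevède and Volný [7]. In $L^1$, the independent case is in Jain [12], and del Barrio, Giné and Matrán [8] applied it to the Wasserstein distance. I know of three routes to the dependent case.

1. **Dede's proof** [5] first establishes a central limit theorem for $L^1$-valued martingales. This uses the real martingale central limit theorem, Jain's description of pregaussian variables, and two theorems of de Acosta, Araujo and Giné [1], applied because $L^1$ has cotype 2. Several pages of estimates then approximate $S_n$ by a martingale. The covariance identity is quoted from [7].

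2. **Cuny** [4, Proposition 3.2] proves an invariance principle for martingales with stationary ergodic pregaussian differences in any separable space of cotype 2. In the remark after his Theorem 5.3, he indicates that the adapted case of (2) can then be treated as in [3], by maximal inequalities and martingale approximation. Lin and Merlevède [13] follow this two-stage scheme for random fields. These works reach stronger conclusions than the theorem above, and they also pass through a limit theorem for Banach-valued martingales.

3. One can **quote the real-valued theorem** to get convergence of finite-dimensional distributions, prove a variance bound, and apply a criterion for weak convergence in $L^1$, such as that of Cremers and Kadelka [2]. This is brief only because the work is done in the two quoted results.

Dedecker and Merlevède [6] obtain a central limit theorem in $L^1$ under a different condition, which gives better results for $\alpha$-dependent empirical processes.

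**What is new** here is the proof. It rests on the expansion
$$X_0=\sum_{r\ge1}(U^{-k_r}d_r)\,g_r,\qquad \|d_r\|_2\le1,\qquad\sum_r|g_r|_B<\infty,$$
where the $g_r\in B$ are deterministic and the $d_r$ are bounded real martingale differences. Truncating this one series removes the infinite dimension, the infinite range of dependence and the unboundedness together. The same series constructs $G$ and gives (3).

| Task | In [5] | Here |
|---|---|---|
| Existence of $G$ | Jain's theorem | an absolutely convergent series |
| Passage to infinite dimension | cotype 2 and compactness theorems | the triangle inequality |
| Reduction to martingales | three error terms, each split further | a shifted sum changes by at most $2\lvert k\rvert$ terms |
| Real central limit theorem | quoted | bounded case only, proved in Lemma 2 |
| Covariance identity | quoted | regrouping a double series |

Apart from basic measure theory, we use only martingale convergence, the ergodic theorem and Lévy's continuity theorem.

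The ingredients are classical. Lemma 1 is an elementary form of Grothendieck's identification of $L^1(\mu;E)$ with a projective tensor product [10]. Lemma 2 uses the product trick of Salem and Zygmund [15] and McLeish [14]. That a shift costs only boundary terms is the idea behind Gordin's method [9], and density arguments under projective conditions appear in [3, 16]. I have not found the expansion above used to prove this theorem.

## 3. Two lemmas

Let $H=P_0L^2(\mathbb P)$ be the space of square-integrable $\mathcal F_0$-measurable variables $d$ with $\mathbb E(d\mid\mathcal F_{-1})=0$. The $P_k$ are mutually orthogonal projections and $U^jP_k=P_{k+j}U^j$. Hence
$$\mathbb E(U^jd\cdot U^ld')=\mathbf 1_{j=l}\,\mathbb E(dd')\qquad(d,d'\in H).\tag{4}$$

Let $\mathcal E$ be the Banach space of jointly measurable functions $Y(\omega,t)$, modulo null functions, with finite norm
$$N(Y)=\int_T\|Y(t)\|_2\,\mu(dt).$$
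On $\mathcal E$, the map $U$ is an isometry and each $P_k$ is a contraction. Minkowski's integral inequality gives $\big\||Y|_B\big\|_2\le N(Y)$, so convergence in $\mathcal E$ implies convergence in $L^2(\mathbb P;B)$.

**Lemma 1.** *Every $Y\in\mathcal E$ is the sum in $\mathcal E$ of a series $\sum_r y_rg_r$, where the $y_r$ are bounded real random variables with $\|y_r\|_2\le1$, and the $g_r\in B$ satisfy $\sum_r|g_r|_B\le2N(Y)$.*

*Proof.* Call a finite sum $\sum_j y_j\mathbf 1_{A_j}$ a step function if the $y_j$ are bounded random variables and the $A_j\subseteq T$ are disjoint sets of finite measure. Its norm is $\sum_j\|y_j\|_2\,\mu(A_j)$. After normalizing the nonzero $y_j$, it therefore has the required form, with $\sum_j|g_j|_B$ equal to its norm.

Step functions form a dense subspace of $\mathcal E$. Indeed, by dominated convergence it suffices to approximate a bounded $Y$ that vanishes off $\Omega\times A$, where $\mu(A)<\infty$. For functions vanishing off that set, $N(\cdot)\le\mu(A)^{1/2}\|\cdot\|_{L^2(\mathbb P\otimes\mu)}$, and indicators of rectangles span a dense subspace of $L^2(\Omega\times A)$.

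Now choose step functions $Y_m$ with $Y_0=0$ and $N(Y-Y_m)\le3^{-m}N(Y)$. Then
$$Y=\sum_{m\ge1}(Y_m-Y_{m-1}),\qquad\sum_{m\ge1}N(Y_m-Y_{m-1})\le2N(Y).$$
Expand each difference as in the first paragraph. ∎

**Lemma 2.** *If $\theta$ is ergodic and $d\in H$ is bounded, then*
$$\mathbb E\exp\Big(\frac i{\sqrt n}\sum_{j=1}^nU^jd\Big)\longrightarrow e^{-v/2},\qquad v=\mathbb E(d^2).$$

*Proof.* Put $x_j=U^jd/\sqrt n$ and $\Pi_n=\prod_{j=1}^n(1+ix_j)$. Successive conditioning gives $\mathbb E(\Pi_n\mid\mathcal F_0)=1$. Also $|\Pi_n|^2=\prod_j(1+x_j^2)\le\exp(\|d\|_\infty^2)$. Since $\log(1+ix)=ix+x^2/2+O(|x|^3)$,
$$\exp\Big(i\sum_jx_j\Big)=\Pi_nR_n,\qquad R_n=\exp\Big(-\frac1{2n}\sum_{j=1}^nU^j(d^2)+O(n^{-1/2})\Big),$$
with an error term uniform in $\omega$. The $R_n$ are uniformly bounded, and they tend to $e^{-v/2}$ almost surely by the ergodic theorem. Hence $\mathbb E[\Pi_n(R_n-e^{-v/2})]\to0$, while $\mathbb E[\Pi_ne^{-v/2}]=e^{-v/2}$. ∎

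## 4. Proof of the theorem for ergodic $\theta$

**Step 1: the expansion.** For each $k$, expand $P_0X_k$ by Lemma 1 and apply $P_0$ to the series. The sum is unchanged, and each coefficient $y$ becomes $P_0y$, a bounded element of $H$ with $\|P_0y\|_2\le1$. List the terms of all these series in one sequence $(d_rg_r)_{r\ge1}$, allowing zero terms, and let $k_r$ be the index $k$ from which the $r$-th term came. By (2),
$$P_0X_k=\sum_{r:\,k_r=k}d_rg_r,\qquad d_r\in H\text{ bounded},\qquad\|d_r\|_2\le1,\qquad\sum_r|g_r|_B<\infty.$$
The series $\sum_kU^{-k}P_0X_k=\sum_kP_{-k}X_0$ converges absolutely in $\mathcal E$ by (2). Its sum is $X_0$, by (1) and martingale convergence at almost every $t$. Therefore
$$X_0=\sum_r(U^{-k_r}d_r)\,g_r,\qquad D=\sum_rd_rg_r.\tag{5}$$

Let $(\gamma_r)$ be a centered Gaussian sequence with $\mathbb E(\gamma_r\gamma_s)=\mathbb E(d_rd_s)$, and put
$$z_{n,r}=\frac1{\sqrt n}\sum_{j=1}^nU^{j-k_r}d_r.$$
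Then $\|\gamma_r\|_2\le1$, and $\|z_{n,r}\|_2\le1$ by (4). So both series
$$\frac{S_n}{\sqrt n}=\sum_rz_{n,r}\,g_r,\qquad G:=\sum_r\gamma_r\,g_r\tag{6}$$
converge absolutely in mean square. Their sums lie in the closed span of the $g_r$, so $B$ need not be separable.

**Step 2: finitely many terms.** Fix real numbers $u_1,\dots,u_m$ and let $d=\sum_{r\le m}u_rd_r$, a bounded element of $H$. Shifting a range of summation by $k$ changes at most $2|k|$ terms, so
$$\Big|\sum_{r\le m}u_rz_{n,r}-\frac1{\sqrt n}\sum_{j=1}^nU^jd\Big|\le\frac2{\sqrt n}\sum_{r\le m}|u_rk_r|\,\|d_r\|_\infty\longrightarrow0.$$
By Lemma 2,
$$\mathbb E\exp\Big(i\sum_{r\le m}u_rz_{n,r}\Big)\longrightarrow e^{-\mathbb E(d^2)/2}=\mathbb E\exp\Big(i\sum_{r\le m}u_r\gamma_r\Big).$$
By Lévy's theorem, $(z_{n,r})_{r\le m}$ converges in law to $(\gamma_r)_{r\le m}$.

**Step 3: the tails.** Let $\varphi:B\to\mathbb R$ be bounded and 1-Lipschitz. Since $\mathbb E|z_{n,r}|\le1$ and $\mathbb E|\gamma_r|\le1$, (6) gives
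$$\Big|\mathbb E\varphi\Big(\frac{S_n}{\sqrt n}\Big)-\mathbb E\varphi(G)\Big|\le\Big|\mathbb E\varphi\Big(\sum_{r\le m}z_{n,r}g_r\Big)-\mathbb E\varphi\Big(\sum_{r\le m}\gamma_rg_r\Big)\Big|+2\sum_{r>m}|g_r|_B.$$
Let $n\to\infty$, using Step 2, and then let $m\to\infty$. The left side tends to $0$. By the portmanteau theorem, $S_n/\sqrt n$ converges in law to $G$.

**Step 4: the covariance.** Let $f\in L^\infty(\mu)$ and $a_r=f(g_r)$, so that $\sum_r|a_r|<\infty$. The variable $f(G)=\sum_ra_r\gamma_r$ is an $L^2$ limit of centered Gaussian variables, so it is centered Gaussian. By (5), its variance is
$$\sum_{r,s}a_ra_s\,\mathbb E(d_rd_s)=\mathbb E[f(D)^2].\tag{7}$$
Also by (5), $f(X_k)=\sum_sa_sU^{k-k_s}d_s$ in $L^2$. Thus (4) gives
$$\operatorname{Cov}\big(f(X_0),f(X_k)\big)=\sum_{r,s:\ k_s-k_r=k}a_ra_s\,\mathbb E(d_rd_s).$$
Each pair $(r,s)$ occurs for exactly one $k$. Summing over $k$ therefore gives the absolutely convergent series (7), which proves (3). ∎

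## 5. When only the sequence $(X_k)$ is ergodic

The same proof works with covariances conditioned on the $\theta$-invariant $\sigma$-field $\mathcal I$. Write $\mathbb E^{\mathcal I}=\mathbb E(\cdot\mid\mathcal I)$. We need conditional versions of Lemma 2 and of (4), for bounded $d,d'\in H$.

**(a)** *Lemma 2 holds with limit $\mathbb E e^{-v/2}$, where $v=\mathbb E^{\mathcal I}(d^2)$.* Indeed, $v=\lim_n n^{-1}\sum_{j=1}^nU^{-j}(d^2)$ has an $\mathcal F_0$-measurable version. So $\mathbb E[\Pi_ne^{-v/2}]=\mathbb E e^{-v/2}$, and the rest of the proof is unchanged.

**(b)** *Identity (4) holds with $\mathbb E^{\mathcal I}$ in place of $\mathbb E$.* This is clear for $j=l$. For $j>l$, the product is $U^jh$ with $h=d\cdot U^{l-j}d'\in H$. By (4), the $n$-th ergodic average of $h$ has $L^2$ norm $\|h\|_2/\sqrt n$, so $\mathbb E^{\mathcal I}h=0$. The case $j<l$ is symmetric.

The expansion (5) did not use ergodicity. The matrix $c_{rs}=\mathbb E^{\mathcal I}(d_rd_s)$ is almost surely positive semidefinite. Take $(\gamma_r)$ to be, conditionally on $\omega$, a centered Gaussian sequence with covariance $(c_{rs}(\omega))$. We still have $\mathbb E(\gamma_r\gamma_s)=\mathbb E(d_rd_s)$. Using (a) in Step 2, Steps 1–3 show that $S_n/\sqrt n$ converges in law to $G=\sum_r\gamma_rg_r$, and the computation in Step 4 gives (3).

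It remains to see that $G$ is Gaussian. With $a_r=f(g_r)$, dominated convergence gives, for real $u$,
$$\mathbb Ee^{iuf(G)}=\mathbb Ee^{-u^2V/2},\qquad V=\sum_{r,s}a_ra_sc_{rs}.$$
The last series converges absolutely, in $L^1$ and almost surely, because $\mathbb E|c_{rs}|\le1$. By (b), the regrouping in Step 4 yields
$$V=\sum_{k\in\mathbb Z}\mathbb E^{\mathcal I}\big(f(X_0)f(X_k)\big).$$
The $k$-th term is the almost sure limit of $n^{-1}\sum_{j=1}^nf(X_j)f(X_{j+k})$, which is constant because the sequence $(X_j)$ is ergodic. Hence $V$ is constant, and $f(G)$ is centered Gaussian for every $f\in L^\infty(\mu)$. ∎

## References

1. A. de Acosta, A. Araujo, E. Giné, On Poisson measures, Gaussian measures and the central limit theorem in Banach spaces, *Adv. Probab. Related Topics* 4 (1978), 1–68.
2. H. Cremers, D. Kadelka, On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$, *Stochastic Process. Appl.* 21 (1986).
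3. C. Cuny, A compact LIL for martingales in 2-smooth Banach spaces with applications, *Bernoulli* 21 (2015), 374–400; arXiv:1209.3680.
4. C. Cuny, Invariance principles under the Maxwell–Woodroofe condition in Banach spaces, *Ann. Probab.* 45 (2017); arXiv:1403.0772.
5. S. Dede, An empirical central limit theorem in $L^1$ for stationary sequences, *Stochastic Process. Appl.* 119 (2009); arXiv:0812.2839.
6. J. Dedecker, F. Merlevède, Behavior of the Wasserstein distance between the empirical and the marginal distributions of stationary $\alpha$-dependent sequences, *Bernoulli* 23 (2017); arXiv:1503.00113.
7. J. Dedecker, F. Merlevède, D. Volný, On the weak invariance principle for non-adapted sequences under projective criteria, *J. Theoret. Probab.* 20 (2007), 971–1004.
8. E. del Barrio, E. Giné, C. Matrán, Central limit theorems for the Wasserstein distance between the empirical and the true distributions, *Ann. Probab.* 27 (1999), 1009–1071.
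9. M. I. Gordin, The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969).
10. A. Grothendieck, Produits tensoriels topologiques et espaces nucléaires, *Mem. Amer. Math. Soc.* 16 (1955).
11. E. J. Hannan, Central limit theorems for time series regression, *Z. Wahrsch. Verw. Gebiete* 26 (1973), 157–170.
12. N. C. Jain, Central limit theorem and related questions in Banach space, *Proc. Sympos. Pure Math.* 31 (1977), 55–65.
13. H.-M. Lin, F. Merlevède, On the weak invariance principle for ortho-martingale in Banach spaces. Application to stationary random fields, *Stochastic Process. Appl.* 153 (2022).
14. D. L. McLeish, Dependent central limit theorems and invariance principles, *Ann. Probab.* 2 (1974), 620–628.
15. R. Salem, A. Zygmund, On lacunary trigonometric series, *Proc. Nat. Acad. Sci. USA* 33 (1947), 333–338.
16. D. Volný, Approximating martingales and the central limit theorem for strictly stationary processes, *Stochastic Process. Appl.* 44 (1993), 41–74.
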